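\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cs}{\mathbin{\circledS}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Classifying 2-Solvable Third Order Difference Equations\\ by Means of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou KaedBey, van Hoeij and Tsui classified the third order linear difference equations over $\CC(x)$ that can be solved in terms of second order equations. We give a short proof of their theorem that uses no difference Galois theory, no algebraic groups and no machine computation. A discriminant shows that the equation preserves a finite set or a curve in the projective plane, and the classification is read off from this set. We also prove by hand their criterion for an operator to be a twisted symmetric square.
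\end{abstract}

\section{Introduction}

Put $F=\CC(x)$ and let $D=F[\tau]$ be the ring of operators with the commutation rule $\tau f(x)=f(x+1)\tau$. By an operator of order $n$ we mean an element $\sum_{i=0}^n a_i\tau^i$ with $a_0a_n\neq0$. It is \emph{$2$-solvable} if one of its nonzero solutions can be built from solutions of second order equations by ring operations, shifts, summation and interlacing (Definition~\ref{def:E}). The algorithms of \cite{BHT1} rest on the following classification.

\begin{theorem}[{\cite[Theorem 1.1]{BHT1}, \cite{BHT2}}]\label{thm:main}
A $2$-solvable operator $L\in D$ of order $3$ falls in at least one of these cases:
\begin{enumerate}
\item[(R)] $L$ is reducible in $D$;
\item[(L)] $L$ is gauge equivalent to $\tau^3+a$ with $a\in F$;
\item[($S^2$)] $L$ is gauge equivalent to $L_2^{\cs2}\cs L_1$ with $L_1,L_2\in D$ of orders $1$ and $2$.
\end{enumerate}
\end{theorem}

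This is the difference analogue of a theorem of Singer \cite{Singer}. Cha \cite{Cha} had treated a narrower notion of solvability, based on symmetric products alone. The proof in \cite{BHT2} goes through Picard--Vessiot rings and Eulerian groups. It also uses the results of Hendriks and Singer \cite{HS} on Liouvillian solutions, a structure theory for induced difference modules, and a Gr\"obner basis computation. We need none of these. Our argument takes place in the projective plane of the module $D/DL$ and has three steps.
\begin{enumerate}
\item After adjoining generic solutions of finitely many Riccati equations, a power of $\tau$ fixes a point of the plane.
\item A stable finite set or curve survives when one of these solutions is eliminated.
\item Over $F$, a stable finite set or curve leads to (R), (L) or ($S^2$).
\end{enumerate}
The second step, Lemma~\ref{lem:descent}, is what replaces the group theory.

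Several ideas have predecessors. The study of a third order differential equation through a plane curve and its covariants goes back to Fuchs \cite{Fuchs} and Fano \cite{Fano}. The passage from a conic with a rational point to a symmetric square appears in \cite{Singer,vH,BHT2}. Removing one transcendental at a time is Liouville's method, and Nishioka \cite{Nishioka} has applied such arguments to difference Riccati equations and their iterates.

Section~2 fixes notation and lists the three classical facts that we quote. Sections~3, 4 and~5 carry out the three steps. Section~6, which is independent of them, proves the explicit criterion \cite[Theorem 5.1]{BHT1} without the computer verification used there.

\section{Preliminaries}

Let $S$ be the ring of complex sequences, where two sequences are identified if they eventually agree. It contains $F$, and the shift $\tau$ is an automorphism of $S$. For $\ell\ge1$ and $0\le i<\ell$, let $\iota_i(u)$ be the sequence with value $u(n)$ at $\ell n+i$ and value $0$ off this residue class. The \emph{interlacing} of $u_0,\dots,u_{\ell-1}$ is $\sum_i\iota_i(u_i)$.

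\begin{definition}[\cite{BHT2}]\label{def:E}
The ring $\mathcal E$ of \emph{$2$-expressible} sequences is the smallest subring of $S$ that contains $F$ and all solutions of second order operators in $D$, and is closed under $\tau^{\pm1}$, interlacing and summation (if $\tau w-w\in\mathcal E$ then $w\in\mathcal E$). An operator is \emph{$2$-solvable} if it has a nonzero solution in $\mathcal E$.
\end{definition}

A \emph{module} is a left $D$-module of finite dimension over $F$ on which $\tau$ is injective, hence bijective. An operator $L$ is irreducible exactly when the module $D/DL$ is. Two operators are \emph{gauge equivalent} if their modules are isomorphic. Tensor products and symmetric powers are taken over $F$, with $\tau$ acting on every factor. The operator $L\cs L'$ is the monic minimal operator of $1\otimes1$ in $D/DL\otimes D/DL'$, and $L^{\cs2}=L\cs L$.

Besides basic algebra and the elementary geometry of the projective plane, we use the following.
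\begin{enumerate}
\item[(F1)] Over an algebraically closed field of characteristic $0$, the flexes of a smooth plane curve of degree at least $3$ form a finite nonempty set, its intersection with the Hessian \cite[Chapter 4]{Fischer}.
\item[(F2)] A finite extension of $\CC(x)$ that is unramified over every point of $\CC$ is trivial. This is immediate from the Riemann--Hurwitz formula.
\item[(F3)] Every conic over $\CC(x)$ has a point over $\CC(x)$. This is a case of Tsen's theorem; see \cite{vHC} for an algorithm.
\end{enumerate}

\section{Riccati Fields}

\begin{definition}
A \emph{Riccati field of step $m\geq1$} is a rational function field $K=F(z_1,\dots,z_k)$ with an automorphism $\sigma$ such that $\sigma|_F=\tau^m$ and $\sigma(z_j)=\mu_j(z_j)$ for M\"obius transformations $\mu_j\in\PGL_2(F)$.

Let $M$ be a module, or any finite-dimensional $F$-space on which $\tau^m$ acts semilinearly and bijectively. Let $\sigma$ act on $K\otimes M$ as $\sigma\otimes\tau^m$. We call $M$ \emph{triangular over $K$} if $K\otimes M$ has a complete flag of $\sigma$-stable subspaces, and \emph{triangularizable} if this holds for some Riccati field.
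\end{definition}

A stable flag remains stable if we adjoin more variables or replace $\sigma$ by a power. So finitely many triangularizable spaces are triangular over one common Riccati field. It follows that submodules, quotients, extensions and tensor products of triangularizable modules are triangularizable: intersect the flag, project it, concatenate the flags, or order the product basis lexicographically.

Every module $N$ of dimension at most $2$ is triangularizable. Indeed, suppose $\dim N=2$ and let $\nu\in\PGL_2(F)$ be given by the matrix of $\tau$. Define $\sigma$ on $F(z)$ by $\sigma|_F=\tau$ and $\sigma(z)=\nu^{-1}(z)$. Then the line spanned by the vector with coordinates $(z,1)$ is stable.

\begin{lemma}\label{lem:tri}
Every $2$-expressible sequence lies in a triangularizable module $M\subset S$.
\end{lemma}

\begin{proof}
We check that the sequences with this property satisfy the conditions of Definition~\ref{def:E}. Elements of $F$ and solutions of second order operators lie in modules of dimension at most $2$. Now let $M,M'\subset S$ be triangularizable. They are stable under $\tau^{\pm1}$. The modules $M+M'$ and $MM'$ are quotients of $M\oplus M'$ and $M\otimes M'$, which handles sums and products. If $\tau w-w\in M$, then $M+Fw$ is an extension of a module of dimension at most $1$ by $M$.

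For interlacing, let $\rho$ be the automorphism $x\mapsto(x-i)/\ell$ of $F$. Then
\[
\iota_i(fu)=\rho(f)\,\iota_i(u),\qquad \iota_i\tau=\tau^\ell\iota_i,\qquad \rho\tau=\tau^\ell\rho .
\]
Let $M$ be triangular over $(K,\sigma)$, of step $m$, and extend $\rho$ to $K$ by fixing the $z_j$. Then $(K,\rho\sigma\rho^{-1})$ is a Riccati field of step $\ell m$, and $\rho\otimes\iota_i$ carries a stable flag for $M$ to one for $\iota_i(M)$. Hence $\bigoplus_i\iota_i(M)$ is triangularizable. It is a module because $\tau\iota_i=\iota_{i-1}$ for $i>0$ and $\tau\iota_0=\iota_{\ell-1}\tau$, and it contains all interlacings of $\ell$ elements of $M$.
\end{proof}

\section{Descent of Invariant Sets}

Fix a module $M$ of dimension $3$ and a basis of $M$, with coordinates $X=(X_0,X_1,X_2)$. Let $K\supseteq F$ be a field with an automorphism $\sigma$ extending $\tau^m$, and extend $\sigma$ to an algebraically closed field $\Omega\supseteq K$. Then $\sigma$ acts on the plane $\Pi=\PP(\Omega\otimes M)$ by the collineation $y\mapsto A\sigma(y)$, where $A\in\GL_3(F)$ is the matrix of $\tau^m$.

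A set is \emph{$K$-closed} if it is the zero set of some forms over $K$. The zero set of $h$ is sent by $\sigma$ to that of $h^\sigma(A^{-1}X)$, where $h^\sigma$ is $h$ with $\sigma$ applied to its coefficients. So $\sigma$ permutes the $K$-closed sets, in a way that depends neither on $\Omega$ nor on the extension of $\sigma$.

\begin{definition}
An \emph{invariant set over $(K,\sigma)$} is a $K$-closed set $Z$ with $\sigma Z=Z$ and $\varnothing\neq Z\neq\Pi$.
\end{definition}

\begin{lemma}\label{lem:descent}
Let $z$ be transcendental over $K$, and extend $\sigma$ to $K(z)$ by $\sigma(z)=\mu(z)$ with $\mu\in\PGL_2(K)$. If there is an invariant set over $K(z)$, then there is one over $K$.
\end{lemma}

\begin{proof}
Take $\Omega=\overline{K(z)}$ and let $Y$ be invariant over $K(z)$. Since $\Omega$ has transcendence degree $1$ over $K$, every point of $\Pi$ lies on a curve defined over $K$. So if $Y$ is finite, its $K$-closure is not $\Pi$, and is therefore invariant.

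If $Y$ is infinite, discard its isolated points. Then $Y$ is the zero set of a squarefree form $g\in K(z)[X]$ of degree $n\ge1$. Scale $g$ so that its coefficients are coprime elements of $K[z]$, and let $d=\deg_z g$. Homogenizing in $z$ gives a squarefree form $f(X;t_0,t_1)$ over $K$ of bidegree $(n,d)$. By Gauss's lemma, $f$ divides every bihomogeneous form over $K$ that vanishes on $Y\times\{z\}$. Thus the $K$-closure $H$ of $Y\times\{z\}$ in $\Pi\times\PP^1(\Omega)$ is the zero set of $f$.

Let $\sigma$ act on $\PP^1(\Omega)$ by $t\mapsto\mu^{-1}(\sigma t)$, so that $z$ is a fixed point. The product action on $\Pi\times\PP^1(\Omega)$ permutes the $K$-closed sets and preserves $Y\times\{z\}$, so it preserves $H$. Hence
\[
Z=\{y\in\Pi:\ \text{the fibre of $H$ over $y$ does not have exactly $d$ points}\}
\]
is $\sigma$-stable. We find its equations.
\begin{itemize}
\item If $d=0$, then $Z$ is the curve $f=0$.
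\item If $d=1$, write $f=f_0t_0+f_1t_1$. Then $Z$ is given by $f_0=f_1=0$. These forms have positive degree and are not both zero.
\item If $d\ge2$, then $Z$ is the zero set of the discriminant of $f$ with respect to $(t_0,t_1)$. This is a form in $X$ of degree $(2d-2)n>0$, and it is nonzero because $f$ is squarefree.
\end{itemize}
One or two forms of positive degree always have a common zero in $\Pi$. So in each case $Z$ is $K$-closed, nonempty and different from $\Pi$.
\end{proof}

\begin{corollary}\label{cor:inv}
If $L$ is irreducible and $2$-solvable of order $3$, then $M=D/DL$ has an invariant set over $(F,\tau)$.
\end{corollary}

\begin{proof}
A nonzero solution $u\in\mathcal E$ gives an isomorphism $M\cong Du$, since $M$ is irreducible. By Lemma~\ref{lem:tri}, $M$ is triangular over a Riccati field $F(z_1,\dots,z_k)$ of some step $m$. The first member of the flag is an invariant point. Removing $z_k,\dots,z_1$ in turn by Lemma~\ref{lem:descent} gives an invariant set $Z$ over $(F,\tau^m)$. Then $Z\cup\tau Z\cup\dots\cup\tau^{m-1}Z$ is invariant over $(F,\tau)$.
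\end{proof}

\begin{example}
Let $M=S^2N$, where $N$ has basis $e_1,e_2$, and let $ze_1+e_2$ span a stable line as in Section~3. The multiples $X_0e_1^2+X_1e_1e_2+X_2e_2^2$ of $ze_1+e_2$ form the invariant line $X_0-zX_1+z^2X_2=0$ over $F(z)$. Lemma~\ref{lem:descent} returns its envelope, the conic of squares $X_1^2=4X_0X_2$.
\end{example}

\section{Proof of the Classification}

Extend $\tau$ to $\overline F$ and let $\Pi=\PP(\overline F\otimes M)$.

\subsection{Finite Sets}

\begin{lemma}\label{lem:finite}
Let $M$ be irreducible of dimension $3$. If $\tau$ permutes a finite nonempty subset of $\Pi$, then $M\cong D/D(\tau^3+a)$ for some $a\in F^*$.
\end{lemma}

\begin{proof}
The ratios of the coordinates of the points generate a finite extension $E$ of $F$. Since $\tau$ permutes the points and has its matrix over $F$, we have $\tau(E)=E$. The branch points of $E$ in $\CC$ therefore form a finite set that is stable under translation by $1$. This set is empty, so $E=F$ by (F2). (This argument is standard; compare \cite[Chapter 1]{vdPS}.)

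Hence there are $v\in M\setminus\{0\}$, $\lambda\in F^*$ and a power $\sigma=\tau^m$, $m\geq1$, with $\sigma v=\lambda v$. Put $v_i=\tau^iv$ and $\lambda_i=\tau^i(\lambda)$, so that $\sigma v_i=\lambda_iv_i$. By irreducibility, $v_0,v_1,v_2$ is a basis and
\[
v_3=c_0v_0+c_1v_1+c_2v_2,\qquad c_0\neq0 .
\]
It suffices to show that $c_1=c_2=0$.

Applying $\sigma$ gives $\lambda_3c_i=\sigma(c_i)\lambda_i$. So whenever $c_i\ne0$, the ratio $\lambda_3/\lambda_i$ lies in the $\tau$-stable group $\{\sigma(f)/f:f\in F^*\}$. Suppose that $c_1$ or $c_2$ is nonzero. Since
\[
\lambda_1/\lambda_0=(\lambda_3/\lambda_0)/(\lambda_3/\lambda_1)=\tau^{-2}(\lambda_3/\lambda_2),
\]
we get $\lambda_1/\lambda_0=\sigma(f)/f$ for some $f$. This says that $T=f^{-1}\tau$ commutes with $\lambda^{-1}\sigma$, so $\lambda^{-1}\sigma$ fixes every $T^iv$. The coordinates of $T^3v$ in the basis $v,Tv,T^2v$ are then fixed by $\sigma$, hence lie in $\CC$. Thus the $\CC$-linear map $T$ preserves the $\CC$-span of this basis, and has an eigenvector $w$ there. But then $Fw$ is a submodule, a contradiction.
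\end{proof}

\subsection{Curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that neither (R) nor (L) holds, and let $M=D/DL$. By Lemma~\ref{lem:finite}, no finite nonempty subset of $\Pi$ is $\tau$-stable. So the invariant set of Corollary~\ref{cor:inv} has no isolated points, and is a curve $Z$ defined over $F$. As $\tau$ is a collineation, it permutes the singular points of $Z$, and also the flexes. Hence $Z$ is smooth, and by (F1) it has degree at most $2$. A stable line would give a submodule of dimension $2$. So $Z$ is a smooth conic.

By (F3), $Z$ has a point over $F$. We may therefore identify the vector space $M$ with $S^2N$, where $N=F^2$, so that $Z$ is the conic of squares $\{[n^2]\}\cong\PP^1$. Write $\tau=A\tau_0$, where $\tau_0$ shifts coordinates and $A\in\GL(S^2N)$. Both $\tau$ and $\tau_0$ preserve $Z$, so $A$ does too. It induces an automorphism of $\PP^1$ over $F$, which is given by some $B\in\GL_2(F)$. The projective transformations $A$ and $S^2B$ agree on $Z$, which contains four points in general position. Thus $A=r\,S^2B$ with $r\in F^*$.

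Make $N$ a module by letting $\tau$ act as $B\tau_0$. We have shown that
\[
M\cong S^2N\otimes D/D(\tau-r).
\]
Take $n\in N\setminus\{0\}$. As $M$ is irreducible, $n^2\otimes1$ generates $M$. In particular $\tau n\notin Fn$, so the minimal operator $L_2$ of $n$ has order $2$. The minimal operator of $n^2\otimes1$ is $L_2^{\cs2}\cs(\tau-r)$ by definition, and ($S^2$) follows.
\end{proof}

\section{Recognizing a Twisted Symmetric Square}

To compute $L_2$ and $r$, the algorithm of \cite{BHT1} uses an explicit criterion. In this section a prime denotes a shift: $f'=\tau(f)$. For $L=\tau^3+s\tau^2+q\tau+p$ with $p\ne0$, put
\[
U=p'-qs',\qquad V=p's-qq',\qquad I=p''s(q''-s's'')\,U-q''U'V .
\]
On expanding $I$, two terms cancel, and the other six are those of the polynomial $I(p,q,s)$ of \cite{BHT1}. The grouped form is what makes a computer unnecessary. The quantities $\alpha,\beta$ below, and the linear system for $b$, are taken from \cite{BHT1}.

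\begin{theorem}[{\cite[Theorem 5.1]{BHT1}}]
These conditions are equivalent:
\begin{enumerate}
\item[(1)] $I=0$;
\item[(2)] $\ord(L^{\cs2})\le5$;
\item[(3)] either {\rm(a)} $L=\tau^3+p$, or {\rm(b)} $L=(\tau+s)(\tau^2+\tau^{-1}(q))$, or {\rm(c)} $L=L_2^{\cs2}\cs(\tau-r)$ with $L_2=\tau^2+a\tau+b$, $a,r\in F^*$ and $b\neq1$.
\end{enumerate}
If they hold but {\rm(a)} and {\rm(b)} fail, then one can take $a=1$ and
\[
b=\frac{1-\alpha}{1-\alpha\beta},\qquad r=\frac{\tau^{-2}(s)}{\tau^{-1}(b)-1},\qquad\text{where}\quad \alpha=\frac{s\,\tau^{-1}(s)}{q},\quad\beta=\frac{q\,\tau^{-1}(q)}{p\,\tau^{-1}(s)} .
\]
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$: Let $v_i$ be the class of $\tau^i$ in $M=D/DL$. Condition (2) says that $v_0^2,\dots,v_5^2$ are dependent in the six-dimensional space $S^2M$. Equivalently, $v_0,\dots,v_5$ are isotropic for some nonzero symmetric bilinear form. A form for which the basis vectors $v_1,v_2,v_3$ are isotropic is given by the three values $\langle v_1,v_2\rangle$, $\langle v_1,v_3\rangle$, $\langle v_2,v_3\rangle$. We have
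\[
-pv_0=qv_1+sv_2+v_3,\quad -v_4=p'v_1+q'v_2+s'v_3,\quad -v_5=p''v_2+q''v_3+s''v_4 .
\]
So isotropy of $v_0,v_4,v_5$ is a linear system in these values, with matrix
\[
\begin{pmatrix} qs&q&s\\ p'q'&p's'&q's'\\ p'p''s''&p'q''s''&p''s's''-q''U'\end{pmatrix}.
\]
The cofactors of the last row are $-s'V$, $sq'U$ and $p'(V-sU)$. The determinant is therefore
\[
p'\bigl[-q''U'V+sU(q'q''s''+q''U'-p''s's'')\bigr]=p'I .
\]

$(3)\Rightarrow(1)$: Case (a) means $q=s=0$ and case (b) means $U=0$; both give $I=0$. In case (c), $L^{\cs2}$ is the minimal operator of an element of the five-dimensional module $S^4(D/DL_2)\otimes D/D(\tau-r^2)$, so (2) holds.

$(1)\Rightarrow(3)$: If $q=0$ then $I=-p'p''ss's''$, and if $s=0$ then $I=p''qq'q''$. So $qs=0$ gives (a), while $U=0$ gives (b). Assume $qsU\ne0$. Then $1-\alpha'\beta'=U/p'\neq0$, so the system $b+\alpha c=1=\beta b+c$ has the unique solution $b=(1-\alpha)/(1-\alpha\beta)$, $c=(1-\beta)/(1-\alpha\beta)$. Shifting gives
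\[
b''=\frac{p''(q''-s's'')}{q''U'},\qquad c'=\frac{V}{sU},\qquad\text{so}\qquad I=sq''UU'\,(b''-c').
\]
Hence $c=b'$. The system now shows that $b\neq0,1$, that $\alpha=(1-b)/b'$ and that $\beta=(1-b')/b$. With the stated $r$, the definitions of $r$, $\alpha$ and $\beta$ give in turn
\begin{equation}\label{eq:coeffs}
s=r''(b'-1),\qquad q=r'r''b'(1-b'),\qquad p=-rr'r''b^2b' .
\end{equation}

Let $n_i$ be the class of $\tau^i$ modulo $L_2=\tau^2+\tau+b$. Then $n_2=-n_1-bn_0$ and $n_3=(1-b')n_1+bn_0$. So $n_0^2,n_1^2,n_2^2$ are independent, and
\[
n_3^2+(b'-1)n_2^2+b'(1-b')n_1^2-b^2b'n_0^2=0 .
\]
This relation is $L_2^{\cs2}$. The symmetric product with $\tau-r$ multiplies its coefficients of $\tau^2,\tau,1$ by $r''$, $r'r''$, $rr'r''$. By \eqref{eq:coeffs} the result is $L$.
\end{proof}

\section{Future Work}

Lemma~\ref{lem:tri} does not depend on the order. The proof of Lemma~\ref{lem:descent} also works in projective spaces of dimension greater than $2$, with sets of codimension at least $2$ in place of finite sets. So an irreducible $2$-solvable operator of order $4$ preserves a finite set, a curve or a surface in $\PP^3$. It would be interesting to derive the order~$4$ cases considered in \cite{BHT1,BH} from a study of these sets. We have not attempted this.

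\end{document}
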